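\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A GKZ theorem beyond complete Pick kernels]{A Gleason--Kahane--\.Zelazko theorem beyond complete Pick kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every function in a standard weighted Bergman space on the unit ball of $\CC^d$ is a finite sum of cyclic functions. Consequently, a linear functional on such a space that vanishes at no cyclic function is a multiple of a point evaluation. No continuity is assumed. This extends the Gleason--Kahane--\.Zelazko theorem of Chu, Hartz, Mashreghi and Ransford from complete Pick kernels to all sufficiently large powers of complete Pick kernels of finite embedding dimension. An example shows that such a theorem can fail even if the multipliers are dense and the kernel has a complete Pick factor.
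\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Our starting point is the Gleason--Kahane--\.Zelazko (GKZ) theorem.

\begin{theorem}[\cite{Gl67,KZ68,Ze68}]\label{T:GKZ}
A linear functional on a complex unital Banach algebra that sends $1$ to $1$ and vanishes at no invertible element is multiplicative, and hence continuous.
\end{theorem}

Versions for Hardy and Dirichlet spaces appear in \cite{MR15,MRR18}. Chu, Hartz, Mashreghi and Ransford \cite{CHMR} proved a version for every reproducing kernel Hilbert space (RKHS) with a normalized complete Pick kernel: a functional with $\Lambda(1)=1$ that vanishes at no cyclic function is multiplicative and continuous. Their proof rests on writing each function as a multiplier times a cyclic function.

This is impossible in the Bergman space, whose zero sets need not satisfy the Blaschke condition. The GKZ theorems known there \emph{assume} that the functional is continuous \cite{JLS,MR15,Sa21}, as do the recent results of \cite{BJKS} on products of complete Pick kernels. Mashreghi and Ransford asked whether this assumption can be removed \cite[Problem~8.1]{MR18}. We remove it for all the standard Bergman spaces $A^p_\alpha$ on the unit ball $\BB$ of $\CC^d$.

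\begin{theorem}\label{T:main}
Let $d\ge1$, $0<p<\infty$ and $\alpha>-1$. For a non-zero linear functional $\Lambda$ on $A^p_\alpha$, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\Lambda(1)=1$, and $\Lambda$ vanishes at no cyclic function;
\item $\Lambda(fg)=\Lambda(f)\Lambda(g)$ whenever $f,g,fg\in A^p_\alpha$;
\item $\Lambda$ is evaluation at a point of $\BB$.
\end{enumerate}
\end{theorem}

The substitute for factorization is an additive decomposition.

\begin{theorem}\label{T:sum}
There is an integer $n=n(d,p,\alpha)$ such that every function in $A^p_\alpha$ is a sum of at most $n$ cyclic functions.
\end{theorem}

By \cite{AM00}, a normalized complete Pick kernel on a set $X$ has the form $k(x,y)=(1-\langle b(x),b(y)\rangle)^{-1}$, where $b$ maps $X$ into the open unit ball of a Hilbert space, say of dimension $d\le\infty$. The theorem of \cite{CHMR} gives the case $t\le1$ of the next result.

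\begin{theorem}\label{T:powers}
Let $k$ and $d$ be as above, let $t\in(0,1]\cup(d,\infty)$, and let $\cH$ be the RKHS with kernel $k^t$. For a non-zero linear functional $\Lambda$ on $\cH$, the following are equivalent, and imply that $\Lambda$ is continuous:
\begin{enumerate}[\normalfont(i)]
\item $\Lambda(1)=1$, and $\Lambda$ vanishes at no cyclic function;
\item $\Lambda(hf)=\Lambda(h)\Lambda(f)$ for all $f\in\cH$ and all multipliers $h$.
\end{enumerate}
\end{theorem}

For $d=1$ this covers every $t>0$. We have not settled the range $1<t\le d$, which includes the Hardy space of the ball when $d\ge2$.

Notation is fixed in \S\ref{S:background}. In \S\ref{S:autocty} we give a general criterion for a GKZ theorem, which shows that a decomposition into cyclic functions is also necessary. The tools for Theorem~\ref{T:sum} are developed in \S\ref{S:tools}, and the three theorems are proved in \S\ref{S:proof}. The examples in \S\ref{S:examples} show that the problem of Mashreghi and Ransford has a negative answer in general, and that in Theorem~\ref{T:powers}(ii) one cannot replace multipliers by arbitrary functions.

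\section{Background on Bergman spaces}\label{S:background}

We refer to \cite{Ru80,Zh05} for function theory in the ball, and to \cite{PR16} for reproducing kernels.

\subsection{Multipliers and cyclic functions}
Let $\Sp=\partial\BB$, let $V$ be normalized volume measure on $\BB$, and let $V_\alpha$ be the probability measure proportional to $(1-|z|^2)^\alpha\,dV$. Then $A^p_\alpha$ consists of the holomorphic functions in $L^p(V_\alpha)$.

Let $\cH$ be either $A^p_\alpha$ or a RKHS containing the constants. We write $\cM$ for its Banach algebra of multipliers, and call $f\in\cH$ \emph{cyclic} if $\cM f$ is dense in $\cH$. Cyclic functions have no zeros. For $A^p_\alpha$ we have $\cM=H^\infty$, which is dense.

Given a finite positive measure $\nu$ on $\BB$, we call a holomorphic $f\in L^p(\nu)$ \emph{$\nu$-cyclic} if $1$ lies in the $L^p(\nu)$-closure of $H^\infty f$. For $\nu=V_\alpha$, this is cyclicity in $A^p_\alpha$.

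\subsection{Geometry of the ball}
For $z,w\in\overline\BB$, put $\rho(z,w):=|1-\langle z,w\rangle|$. Then $\rho^{1/2}$ satisfies the triangle inequality, $2\rho(z,w)\ge1-|z|^2$, and $2\rho(xz,w)\ge\rho(z,w)$ for $0\le x\le1$. If $\cN\subset\Sp$ is $\tau$-separated with respect to $\rho$, then
\begin{equation}\label{E:count}
V\{w:\rho(z,w)\le x\}\le Cx^{d+1},\qquad
\#\{a\in\cN:\rho(z,a)\le x\}\le C(1+x/\tau)^d .
\end{equation}
The hyperbolic metric and its distance function $\beta$ are given by
\[
|u|_z^2=\frac{|u|^2}{1-|z|^2}+\frac{|\langle u,z\rangle|^2}{(1-|z|^2)^2},
\qquad
\cosh^2\beta(z,w)=\frac{\rho(z,w)^2}{(1-|z|^2)(1-|w|^2)}.
\]
For a holomorphic map $g:\BB\to\CC^N$, let $Dg(z)$ be the norm of its derivative from $|\cdot|_z$ to the Euclidean norm $\|\cdot\|$. By Schwarz's lemma, $Dg(z)\le C\sup\{\|g(w)\|:\beta(z,w)\le1\}$. By Gronwall's inequality,
\begin{equation}\label{E:gronwall}
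Dg\le\kappa\|g\|\quad\Longrightarrow\quad
\|g(w)-g(z)\|\le(e^{\kappa\beta(z,w)}-1)\|g(z)\|.
\end{equation}

For $0<t\le1$, set
\[
r_t:=(1+t)^{-1/2},\qquad \omega_t(z):=\frac{t}{t+1-|z|^2}.
\]
The formulas above give $|r_tu|^2_{r_tz}\le(1-\omega_t(z))|u|_z^2$, so
\begin{equation}\label{E:dilate}
D[g(r_t\,\cdot)](z)\le\bigl(1-\tfrac12\omega_t(z)\bigr)(Dg)(r_tz).
\end{equation}
They also give, for $z,w\in\overline\BB$ and $\rho=\rho(z,w)$,
\begin{equation}\label{E:sinh}
\sinh^2\beta(r_tz,r_tw)\le\frac{2\rho\,(t+\rho)}{(t+1-|z|^2)(t+1-|w|^2)}.
\end{equation}

\subsection{Majorants}
A \emph{majorant}, with parameters $0<s<S$ and $A_0$, is a continuous function $E:\BB\to[1,\infty)$ such that
\begin{equation}\label{E:majorant}
E(w)\le A_0E(z)\Bigl(\frac{1-|z|^2}{\rho(z,w)}\Bigr)^{s}\Bigl(\frac{\rho(z,w)}{1-|w|^2}\Bigr)^{S}\qquad(z,w\in\BB).
\end{equation}
Thus $E(w)/E(z)$ is bounded when $\beta(z,w)$ is bounded, and
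\begin{equation}\label{E:radial}
C^{-1}\Bigl(\frac{1-x}{1-y}\Bigr)^s\le\frac{E(y\zeta)}{E(x\zeta)}\le C\Bigl(\frac{1-x}{1-y}\Bigr)^S
\qquad(\zeta\in\Sp,\ 0\le x\le y<1).
\end{equation}

\begin{lemma}\label{L:majorant}
For each $f\in A^p_\alpha$ there is a majorant $E\in L^p(V_\alpha)$ with $|f|\le E$, whose parameters depend only on $d,p,\alpha$.
\end{lemma}

\begin{proof}
Put $s:=(1+\alpha)/(2p)$, $b:=d+2+\alpha-sp$, and
\[
E(z)^p:=C_0\int_\BB\frac{(1+|f(y)|^p)(1-|y|^2)}{(1-|z|^2)^{sp}\rho(z,y)^b}\,dV_\alpha(y).
\]
Fubini's theorem and \cite[1.4.10]{Ru80} give $E\in L^p(V_\alpha)$. The sub-mean-value inequality on $\{y:\beta(z,y)\le1\}$ gives $E\ge\max\{1,|f|\}$ if $C_0$ is large. Finally,
\[
\frac{\rho(z,y)}{\rho(w,y)}\le2+\frac{2\rho(z,w)}{\rho(w,y)}\le\frac{8\rho(z,w)}{1-|w|^2},
\]
which yields \eqref{E:majorant} with $S=s+b/p$.
\end{proof}

\section{Automatic continuity}\label{S:autocty}

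Call a linear functional $\Gamma$ on $\cH$ \emph{modular} if there is a character $\chi$ of $\cM$ with $\Gamma(hf)=\chi(h)\Gamma(f)$ for all $h\in\cM$ and $f\in\cH$. The characters $\chi_g$ in the next proof come from \cite{MR15}. The new point is that the common-multiple hypothesis (S3) of that paper is not needed.

\begin{theorem}\label{T:criterion}
Suppose that $\cM$ is dense in $\cH$.
\begin{enumerate}[\normalfont(a)]
\item If the cyclic functions span $\cH$ and every modular functional is continuous, then the conclusion of Theorem~\ref{T:powers} holds for $\cH$.
\item If the cyclic functions do not span $\cH$, then some discontinuous functional satisfies condition {\rm(i)} of that theorem.
\end{enumerate}
\end{theorem}

Here and below, `span' refers to finite linear combinations.

\begin{proof}
(a) Assume (i). If $g$ is cyclic and $h$ is invertible in $\cM$, then $hg$ is cyclic. By Theorem~\ref{T:GKZ}, $\chi_g(h):=\Lambda(hg)/\Lambda(g)$ is therefore a character of $\cM$. Since cyclic functions span, for every $f\in\cH$ we have a finite expansion
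\[
\Lambda(hf)=\sum_\chi\Gamma_\chi(f)\chi(h)\qquad(h\in\cM).
\]
Distinct characters are linearly independent, so the coefficients are unique. Hence each $\Gamma_\chi$ is linear and satisfies $\Gamma_\chi(hf)=\chi(h)\Gamma_\chi(f)$, so it is continuous. If $\chi\ne\chi_1$, then $\Gamma_\chi(1)=0$, so $\Gamma_\chi$ vanishes on $\cM$ and hence on $\cH$. Thus $\Lambda=\Gamma_{\chi_1}$, which gives (ii).

Now assume (ii). As $\Lambda\ne0$, we have $\Lambda(1)=1$. So $\Lambda$ is modular, and hence continuous. If $\Lambda(f)=0$, then $\Lambda$ vanishes on $\overline{\cM f}$, so $f$ is not cyclic.

(b) Every multiplier is a sum of two invertible ones, so the span of the cyclic functions is dense. A non-zero functional annihilating this span is discontinuous. Add it to a point evaluation.
\end{proof}

For Bergman spaces, the modular functionals can be listed.

\begin{proposition}\label{P:modular}
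Every modular functional $\Gamma$ on $A^p_\alpha$ is a multiple of evaluation at a point of $\BB$.
\end{proposition}

\begin{proof}
On the ball algebra, $\chi$ is evaluation at some $a\in\overline\BB$. Let $f\in A^p_\alpha$.

Suppose that $a\in\BB$. Composing with an automorphism, we may take $a=0$. Then $f=f(0)+\sum z_if_i$, where $f_i(z):=\int_0^1\partial_if(xz)\,dx$. With $E$ as in Lemma~\ref{L:majorant}, Cauchy's estimate and \eqref{E:radial} give
\[
|f_i(z)|\le CE(z)\int_0^1\frac{(1-|z|)^s}{(1-x|z|)^{1+s}}\,dx\le CE(z).
\]
So $f_i\in A^p_\alpha$, and $\Gamma(f)=\Gamma(1)f(0)$.

Suppose that $a\in\Sp$. Put $u_k(z):=(1+n_k(1-\langle z,a\rangle))^{-1}$, with $n_k\ge2^k$ so large that $\int|fu_k|^p\,dV_\alpha\le2^{-k}$. Then $u:=1+\sum u_k$ is continuous on $\overline\BB\setminus\{a\}$, and $uf\in A^p_\alpha$. Also $\re u\ge1$, and $\re u\to\infty$ at $a$. Hence $1/u$ lies in the ball algebra and vanishes at $a$, so $\Gamma(f)=\chi(1/u)\Gamma(uf)=0$.
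\end{proof}

\section{Perturbations of zero-free functions}\label{S:tools}

We shall build zero-free functions with a prescribed sum, one scale at a time. At each scale the vector of summands must be large enough to absorb the next piece of the sum, while staying small enough in mean. This section carries out a single step. Throughout, $p$ is fixed.

\subsection{A division lemma}

\begin{lemma}\label{L:division}
Let $g:\BB\to\CC^N\setminus\{0\}$ be holomorphic, and assume one of the following.
\begin{enumerate}[\normalfont(a)]
\item $Dg\le\kappa\|g\|$ and $\Omega=E^\sigma$, where $E$ is a majorant and $0<\sigma_0\le\sigma\le1$.
\item $g=G(r_t\,\cdot)$ with $DG\le\kappa\|G\|$, and $\Omega=\omega_\tau$, where $0<\tau\le t\le1$.
\end{enumerate}
If $\kappa$ is small enough, then there is a linear map $\cR$, taking holomorphic functions $h$ with $\|h\|_*:=\sup|h|/(\|g\|\Omega)<\infty$ to holomorphic maps $\BB\to\CC^N$, such that
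\[
\sum_jg_j\,(\cR h)_j=h,\qquad\|\cR h\|\le3\|h\|_*\,\Omega .
\]
The bound on $\kappa$ depends only on $d,s,S,A_0,\sigma_0$ in case {\rm(a)}, and only on $d$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Let $M:=S+s$ in case (a) and $M:=2$ in case (b). Put
\[
K(z,w):=\frac{c_M(1-|w|^2)^M}{(1-\langle z,w\rangle)^{d+1+M}},
\]
normalized so that integration against $K(z,w)\,dV(w)$ reproduces the functions in $A^1_M$. For small $\kappa$, these include every $h$ with $\|h\|_*<\infty$. We claim that
\begin{equation}\label{E:schur}
\int\Omega(w)\frac{\|g(z)-g(w)\|}{\|g(z)\|}|K(z,w)|\,dV(w)\le\tfrac12\Omega(z).
\end{equation}
Granting this, define
\[
\cT h(z):=\int h(w)\frac{\overline{g(w)}}{\|g(w)\|^2}K(z,w)\,dV(w).
\]
Let $\|h\|_*\le1$. Subtracting the reproducing formula and using \eqref{E:schur}, we get $\|\sum g_j(\cT h)_j-h\|_*\le1/2$. The identity
\[
\Bigl\|\frac{x}{\|x\|^2}-\frac{y}{\|y\|^2}\Bigr\|=\frac{\|x-y\|}{\|x\|\|y\|}
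\]
likewise gives $\bigl\|\cT h-h\overline g/\|g\|^2\bigr\|\le\Omega/2$, so $\|\cT h\|\le3\Omega/2$. A Neumann series now produces $\cR$.

For $\kappa\le\kappa_0$ we have $e^{\kappa x}-1\le(\kappa/\kappa_0)(e^{\kappa_0x}-1)$. By \eqref{E:gronwall}, it therefore suffices to bound $\int\Omega\,(e^{\kappa_0\beta}-1)|K|\,dV$ by $C\Omega(z)$ for one $\kappa_0>0$, where $\beta=\beta(z,w)$ in case (a) and $\beta=\beta(r_tz,r_tw)$ in case (b). Write $a:=1-|z|^2$, $b:=1-|w|^2$ and $\rho:=\rho(z,w)$, so that $a,b\le2\rho$.

In case (a), take $\kappa_0:=\sigma_0s$. By \eqref{E:majorant} and $e^{2\beta}\le4\rho^2/(ab)$, the integrand is at most $C\Omega(z)(a/\rho)^{\kappa_0/2}\rho^{-d-1}$. Sum over dyadic ranges of $\rho$, using \eqref{E:count}.

In case (b), we may assume that $t=\tau$, since dilation preserves the hypothesis on $G$. Take $\kappa_0:=1/2$. We use \eqref{E:sinh}, together with $e^{\beta/2}-1\le(2\sinh\beta)^{1/2}$ and $(b/\rho)^2\le C((t+b)/(t+\rho))^{5/4}$. These bound the integrand by
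\[
\frac{Ct}{(t+a)^{1/4}}\cdot\frac{\rho^{1/4}}{t+\rho}\cdot\rho^{-d-1}.
\]
The sum of $x^{1/4}/(t+x)$ over dyadic $x\ge a/4$ is at most $C(t+a)^{-3/4}$. So, by \eqref{E:count}, the integral is at most $C\omega_t(z)$.
\end{proof}

\subsection{A potential}
For $g\in(\CC\setminus\{0\})^N$, put
\[
v_j:=1+\log\frac{\|g\|}{|g_j|},\qquad
\Psi:=\log\|g\|-c\sum_j\log v_j,\qquad c:=\frac1{2N(1+p)}.
\]
The form of $\Psi$ is borrowed from the singular metrics of Carlson and Griffiths \cite{CG72}. Since $v_j\ge1$ and $Ncp\le1/2$,
\begin{equation}\label{E:Psi}
e^{p\Psi}\le\|g\|^p\le e^{p\Psi}\sum_j\sqrt{v_j}.
\end{equation}
We also need the quantities
\[
\gamma_{0,j}:=\frac{|g_j|^2v_j}{\|g\|^2},\qquad
\gamma_{1,j}:=\frac{g_jv_j}{\|g\|},\qquad
\gamma_{2,j}:=\frac{g_jv_j^2}{\|g\|}.
\]
As $|g_j|/\|g\|=e^{1-v_j}$, they all have modulus at most $2$.

\begin{lemma}\label{L:potential}
Let $\tilde g_j:=g_je^{\xi_j}$, and let $\tilde v_j,\tilde\Psi$ correspond to $\tilde g$.
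\begin{enumerate}[\normalfont(a)]
\item $|\tilde\Psi-\Psi|\le2\max|\xi_j|$.
\item If $|\xi_j|\le bv_j$ for all $j$, with $b$ small in terms of $N$, then $\log\|g\|$, $\log v_j$ and $\Psi$ change by at most $C_Nb$.
\item If $\re\xi_j=x_jv_j$ with $|x_j|\le1/2$, then
\[
\tilde\Psi-\Psi\ge c\sum x_j+\frac c4\sum x_j^2-\Bigl|\sum\gamma_{0,j}x_j\Bigr|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu:=\log(\|\tilde g\|/\|g\|)$, so that $\tilde v_j=v_j+\mu-\re\xi_j$. Part (a) follows from $|\mu|\le\max|\xi_j|$. Part (b) follows from
\[
|\tilde g_j-g_j|\le bv_je^{1-v_j+bv_j}\|g\|\le Cb\|g\|.
\]
In (c), Jensen's inequality gives $\mu\ge\sum\gamma_{0,j}x_j$. Also, since $2Nc\le1$,
\[
\tilde\Psi-\Psi=\mu-c\sum\log(1-x_j+\mu/v_j)\ge\min\{\mu,0\}-c\sum\log(1-x_j).
\]
Finally, $-\log(1-x)\ge x+x^2/4$ for $|x|<1$.
\end{proof}

Let $\cG(\kappa)$ be the set of holomorphic maps $G:\BB\to(\CC\setminus\{0\})^N$ with $D(\log G_j)\le\kappa v_j(G)$ for all $j$. It is stable under dilations, and we always assume that $2\sqrt N\kappa\le1$. For $G\in\cG(\kappa)$, differentiation shows that $DG\le\sqrt N\kappa\|G\|$. It also shows that, with respect to $\beta$, the functions $\log\|G\|$, $\log v_j(G)$ and $\Psi(G)$ have Lipschitz constant at most $2\sqrt N\kappa$, and the $\gamma_{k,j}(G)$ have Lipschitz constant at most an absolute constant.

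\subsection{The inductive step}
The next lemma raises $\Psi$ on a prescribed part of the sphere, while changing the sum of the coordinates by a prescribed amount. The use of separated families of peak functions goes back to the constructions of inner functions in the ball; see \cite{Ru86}.

\begin{lemma}\label{L:step}
Given $0<\vartheta<1$, there is an even integer $N$ such that, for each sufficiently small $\kappa>0$, there exist $\eta,\delta,q\in(0,1)$ and $\lambda_0>1$ with the following property.

Let $\lambda\ge\lambda_0$, $0<t\le1$ and $\tau:=t/\lambda$. Let $g=G(r_t\,\cdot)$ with $G\in\cG(\kappa)$, let $T\subset\Sp$, and let $P$ be holomorphic on $\BB$ with $|P|\le\delta\|g\|\omega_\tau$. Then there is a random map $\tilde g=(g_je^{\xi_j})$, having finitely many possible outcomes, such that:
\begin{enumerate}[\normalfont(i)]
\item $\tilde g\in\cG(\kappa)$ and $\sum\tilde g_j=\sum g_j+P$;
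\item $|\xi_j|\le v_j\omega_\tau$, and $\log\|g\|$, $\log v_j$, $\Psi$ change by at most $\omega_\tau/2$.
\end{enumerate}
Moreover, let $z=|z|\zeta\in\BB$ with $\zeta\in\Sp$ and $1-|z|^2\le2\tau$, and put $Q:=\{a\in\Sp:\rho(\zeta,a)\le t\}$. Then, at $z$:
\begin{enumerate}[\normalfont(i)]\setcounter{enumi}{2}
\item $\tilde\Psi-\Psi\ge\eta$ if $Q\subset T$, and $\tilde\Psi-\Psi\le\vartheta\eta$ if $Q\cap T=\emptyset$;
\item $\EE\sqrt{\tilde v_j}\le q\sqrt{v_j}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall choose a large $L$, which determines $N$, then $\kappa$, and then a small $\epsilon$. Set $\delta:=\epsilon^3$ and $\lambda_0:=\epsilon^{-4}$. Constants denoted by $C$ depend only on $d$, while those in $O(\cdot)$ may also depend on $N$. Write $\omega:=\omega_\tau$.

\emph{Peak functions.}
Let $\cN$ be a maximal $\tau$-separated subset of $\Sp$. By \eqref{E:count}, it can be coloured greedily with $n:=\lceil CL^d\rceil$ colours so that distinct points of the same colour satisfy $\rho\ge L\tau$. Put $N:=6n$, and allot six coordinates to each colour. For $a\in\cN$, define
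\[
\phi_a(z):=\Bigl(\frac{\tau}{\tau+1-\langle z,a\rangle}\Bigr)^{2d+3},\qquad
\ell_a(z):=1+\frac{\rho(z,a)}\tau .
\]
Then $\ell_a^{-2d-3}\le|\phi_a|\le C\ell_a^{-2d-3}$ and $\ell_a\ge1/(2\omega)$. Hence \eqref{E:count} gives $\sum_a\ell_a^{-d-2}\le C\omega$. If $a\ne a'$ have the same colour, then $\ell_a\ell_{a'}\ge L/4$. Therefore
\begin{equation}\label{E:peaks}
\sum_a\ell_a|\phi_a|\le C\omega,\qquad
\sum_{\substack{a\ne a'\\ \text{same colour}}}|\phi_a\phi_{a'}|\le CL^{-d-1}\omega .
\end{equation}
The map $g$ is defined on $\overline\BB$. By \eqref{E:sinh}, $\beta:=\beta(r_tz,r_ta)$ satisfies $e^\beta-1\le2\sinh\beta\le4\lambda^{-1/2}\ell_a(z)$. Thus
\begin{equation}\label{E:slow}
\Bigl|\frac{v_j(a)}{v_j(z)}-1\Bigr|+|\gamma_{k,j}(a)-\gamma_{k,j}(z)|\le C\epsilon^2\ell_a(z).
\end{equation}

\emph{The main perturbation.}
Five homogeneous polynomial equations in six complex unknowns always have a non-zero solution. So, for $a\in\cN\cap T$, there is a unit vector $\theta_a\in\CC^N$, supported on the coordinates allotted to the colour of $a$, such that
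\begin{gather*}
\sum_j\theta_{a,j}=\sum_j\gamma_{0,j}(a)\theta_{a,j}=\sum_j\gamma_{1,j}(a)\theta_{a,j}=0,\\
\sum_j\theta_{a,j}^2=\sum_j\gamma_{2,j}(a)\theta_{a,j}^2=0.
\end{gather*}
For $a\in\cN\setminus T$, put $\theta_a:=0$. Let $\iota_a,\iota_a'$ be independent and uniformly distributed on $\{\pm1,\pm i\}$, and define holomorphic functions
\[
W_j:=\sum_a(\epsilon\iota_a\theta_{a,j}+\epsilon^3\iota_a')v_j(a)\phi_a,\qquad
Y_j:=\sum_a\iota_a\theta_{a,j}\phi_a .
\]
By \eqref{E:peaks} and \eqref{E:slow},
\begin{equation}\label{E:W}
W_j=v_j\bigl(\epsilon Y_j+O(\epsilon^3\omega)\bigr),\qquad Y_j=O(\omega).
\end{equation}
Vectors $\theta_a$ of different colours have disjoint supports. So the five equations, with \eqref{E:peaks} and \eqref{E:slow}, give
\begin{equation}\label{E:Y}
\begin{gathered}
\sum Y_j=0,\qquad \sum\gamma_{k,j}Y_j=O(\epsilon^2\omega)\quad(k=0,1),\\
\Bigl|\sum\gamma_{2,j}Y_j^2\Bigr|\le CL^{-d-1}\omega+O(\epsilon^2\omega),\\
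2\sum(\re Y_j)^2=\sum|Y_j|^2+\re\sum Y_j^2\ge\sum_{a\in\cN\cap T}|\phi_a|^2-CL^{-d-1}.
\end{gathered}
\end{equation}

\emph{Correcting the sum.}
For small $\epsilon$ we have $|W_j|\le v_j/2$, and so $|g_j||W_j|^3e^{|W_j|}=O(\epsilon^3\omega\|g\|)$. Taylor's formula and \eqref{E:W} give
\[
\sum g_j(e^{W_j}-1)=\|g\|\Bigl(\epsilon\sum\gamma_{1,j}Y_j+\frac{\epsilon^2}2\sum\gamma_{2,j}Y_j^2+O(\epsilon^3\omega)\Bigr).
\]
Use the norm $\|\cdot\|_*$ and the map $\cR$ of Lemma~\ref{L:division}(b). By \eqref{E:Y}, the function $h_0:=P-\sum g_j(e^{W_j}-1)$ satisfies
\[
\|h_0\|_*\le b:=CL^{-d-1}\epsilon^2+O(\epsilon^3).
\]
On the ball $\|h\|_*\le2b$, consider the map
\[
h\mapsto h_0-\sum g_j\bigl(e^{W_j+w_j}-e^{W_j}-w_j\bigr),\qquad w:=\cR h .
\]
It sends $0$ to $h_0$. It has Lipschitz constant $O(\epsilon)$, because $g_j(e^{W_j+w_j}-1)=O(\epsilon\|g\|)$. So it has a fixed point. For the corresponding $w$, put $\xi:=W+w$. Then $\sum\tilde g_j=\sum g_j+P$ and $|w_j|\le6b\omega$.

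\emph{Proof of {\rm(i)} and {\rm(ii)}.}
We have $\xi_j=O(\epsilon v_j\omega)$. Lemma~\ref{L:potential}(b) then gives (ii), as well as $v_j=\tilde v_j(1+O(\epsilon\omega))$. Since $v_j\omega$ varies by a bounded factor on hyperbolic balls of radius $1$, we also have $D\xi_j=O(\epsilon v_j\omega)$. By \eqref{E:dilate} and $\omega\le\omega_t$,
\[
D(\log\tilde g_j)\le\bigl(\kappa-\tfrac12\kappa\omega_t+O(\epsilon\omega)\bigr)v_j\le\kappa\tilde v_j,
\]
provided that $\epsilon$ is small compared with $\kappa$. This proves (i).

\emph{Proof of {\rm(iii)}.}
By maximality, some $a_0\in\cN\cap Q$ has $\rho(\zeta,a_0)<\tau$. Then $\ell_{a_0}(z)\le4$, so $|\phi_{a_0}(z)|\ge c_0:=4^{-2d-3}$. Split $\xi_j$ into $\epsilon v_jY_j$, a term $O(\epsilon^3v_j)$, and $w_j$. Apply parts (c), (b) and (a) of Lemma~\ref{L:potential} to these in turn. If $Q\subset T$, then \eqref{E:Y} yields
\[
\tilde\Psi-\Psi\ge\tfrac18cc_0^2\epsilon^2-CL^{-d-1}\epsilon^2-O(\epsilon^3).
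\]
If $Q\cap T=\emptyset$, then $\ell_a(z)\ge\lambda/2$ for all $a\in\cN\cap T$, so $Y_j(z)=O(1/\lambda)$. Parts (b) and (a) then give
\[
\tilde\Psi-\Psi\le CL^{-d-1}\epsilon^2+O(\epsilon^3).
\]
Put $\eta:=cc_0^2\epsilon^2/16$. Since $1/c\le C(1+p)L^d$, we can choose $L$, independently of $\kappa$ and $\epsilon$, so that the terms $CL^{-d-1}\epsilon^2$ are at most $\vartheta\eta/2$. For small $\epsilon$, the same is true of the terms $O(\epsilon^3)$. This proves (iii).

\emph{Proof of {\rm(iv)}.}
The variable $Z:=\re W_j(z)/v_j(z)$ has mean zero, and $|Z|\le1/2$. The term containing $\iota'_{a_0}$ shows, by \eqref{E:slow}, that $\EE Z^2\ge c_0^2\epsilon^6/8$. Also $\tilde v_j\le v_j(1-Z)+1$, and $\sqrt{1-Z}\le1-Z/2-Z^2/16$. So (iv) holds with $q:=1-c_0^2\epsilon^6/128$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proof}

We first treat functions that are dominated by a small power of a majorant.

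\begin{proposition}\label{P:slow}
Let $E$ be a majorant and let $\kappa'>0$. There is $\sigma(\kappa')\in(0,1)$ with the following property. Suppose that $0<\sigma\le\sigma(\kappa')$, that $E^\sigma\in L^p(\nu)$, and that $f$ is holomorphic with $f/E^\sigma$ bounded. Then there is a holomorphic map $g:\BB\to\CC^{2N}$, with $\nu$-cyclic coordinates, such that
\[
\sum g_j=f,\qquad \inf\|g\|/E^\sigma>0,\qquad Dg\le\kappa'\|g\|.
\]
Here $N$ depends only on $d,p,s,S$, and $\sigma(\kappa')$ only on these, $A_0$ and $\kappa'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scales.}
Apply Lemma~\ref{L:step} with $\vartheta:=s/(8S)$ and a small $\kappa\le\kappa'/\sqrt N$. Define $\lambda$ by $\sigma S\log\lambda=\eta/4$. For small $\sigma$ we have $\lambda\ge\max\{\lambda_0,10\}$. For $l\ge0$ and $\zeta\in\Sp$, put
\[
t_l:=\lambda^{-l},\qquad R_l:=\prod_{k\ge l}(1+t_k)^{1/2},\qquad E_l(\zeta):=E(\zeta/R_l)^\sigma .
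\]
Then $t_l/2\le1-R_l^{-2}\le2t_l$. By \eqref{E:radial}, for small $\sigma$,
\begin{equation}\label{E:drift}
\vartheta\eta\le\log E_l-\log E_{l-1}\le\eta/2 .
\end{equation}

\emph{Step 2: the process.}
We construct random maps $g^l$ on $R_l\BB$ with $g^l(R_l\,\cdot)\in\cG(\kappa)$. We monitor them through
\[
H_l(\zeta):=\Psi(g^l(\zeta))-\log E_l(\zeta)\qquad(\zeta\in\Sp).
\]
Start with a constant $g^0=(x,-x,\dots,x,-x)$, where $x$ is so large that $H_0\ge0$. Each step $l\ge1$ is either \emph{idle} or \emph{active}, according to a non-random schedule chosen later. At an idle step, $g^l:=g^{l-1}$. At an active step, we apply Lemma~\ref{L:step}, with fresh random variables, to
\[
t=t_{l-1},\qquad G=g^{l-1}(R_{l-1}\,\cdot),\qquad T=\{a\in\Sp:H_{l-1}(a)\le0\}
\]
and a function $P$ satisfying its hypothesis. We then define $g^l(R_l\,\cdot):=\tilde g$. Note that $G(r_t\,\cdot)=g^{l-1}(R_l\,\cdot)$, and that parts (iii) and (iv) of the lemma apply at $z=\zeta/R_l$.

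If $\rho(\zeta,a)\le t_{l-1}$, then $\cosh\beta(\zeta/R_{l-1},a/R_{l-1})\le3$. For small $\kappa$ and $\sigma$, it follows that $|H_{l-1}(a)-H_{l-1}(\zeta)|<1$. Thus $Q\subset T$ when $H_{l-1}(\zeta)\le-1$, and $Q\cap T=\emptyset$ when $H_{l-1}(\zeta)\ge1$. By (ii), (iii) and \eqref{E:drift}, at every step
\[
|H_l-H_{l-1}|\le1,\qquad H_l\le\max\{H_{l-1},2\},
\]
and at every active step
\begin{equation}\label{E:gain}
H_l\ge\min\{H_{l-1}+\eta/2,\,-2\}.
\end{equation}
In particular $H_k\ge-k$. So $H_l\ge-2$ whenever steps $k+1,\dots,l$ are active and $l\ge k^*:=k+\lceil2k/\eta\rceil$.

From now on, constants may depend on all the fixed data, but not on $l$, the point, the random choices or the schedule. The $H_l$ are bounded above, and iterating (iv) gives $\EE\sqrt{v_j(g^l(\zeta))}\le C$. By \eqref{E:Psi},
\begin{equation}\label{E:moment}
\EE\|g^l(\zeta)\|^p\le CE_l(\zeta)^p .
\end{equation}

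\emph{Step 3: splitting $f$.}
Put $f_0:=0$ and $f_l(z):=2f(z/R_l^2)-f(z/R_l^4)$ for $l\ge1$. Let $P_l:=f_l-f_{l-1}$, so that $f=\sum_{l\ge1}P_l$ on $\BB$. We claim that, for $z=x\zeta$ with $0\le x<1$,
\begin{equation}\label{E:block}
|P_l(R_lz)|\le C\sup(|f|/E^\sigma)\,E_{l-1}(\zeta)\,\omega_{t_l}(z)^2 .
\end{equation}
This is clear for $l=1$. For $l\ge2$, assume that $|f|\le E^\sigma$, and put $\psi(y):=f(e^{-y}R_lz)$ and $y_l:=2\log R_l\le2t_l$. Cauchy's estimate on the slice through $\zeta$, together with \eqref{E:radial}, gives
\[
|\psi''(y)|\le CE_l(\zeta)(t_l+1-x^2)^{-2}\qquad(y\ge y_l).
\]
Since $P_l(R_lz)=2\int_{y_l}^{y_{l-1}}(\psi'(2y)-\psi'(y))\,dy$, the claim follows.

On the other hand, \eqref{E:sinh} with $t=t_{l-1}$ and $w=\zeta/R_l$ gives $e^{\beta(r_tz,r_tw)}\le C/\omega_{t_l}(z)$. Hence
\[
\|g^{l-1}(R_lz)\|\ge C^{-1}\omega_{t_l}(z)\|g^{l-1}(\zeta)\|.
\]
We may multiply $f$ by a small constant. By \eqref{E:Psi} and \eqref{E:block}, the function $P=P_l(R_l\,\cdot)$ then satisfies the hypothesis of Lemma~\ref{L:step} whenever $H_{l-1}\ge-2$ on $\Sp$. If we use this $P$, we say that step $l$ \emph{absorbs} $P_l$. At all other active steps we take $P=0$.

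\emph{Step 4: the limit.}
For $|z|\le x<1$ we have $\omega_{t_l}(z/R_l)\le t_l/(1-x^2)$. By (ii), the $v_j(g^l(z))$ are therefore bounded by a constant $C_x$, and
\begin{equation}\label{E:conv}
|\log g^l_j(z)-\log g^{l-1}_j(z)|\le C_xt_l\qquad(|z|\le x).
\end{equation}
So $g^l$ converges locally uniformly to a map $g\in\cG(\kappa)$. The sum of its coordinates is the sum of the absorbed $P_l$. Part (ii) also gives constants $B_l$, independent of the schedule and the random choices, with $|1/g_j^l|\le B_l$ on $\BB$.

Let $z=|z|\zeta\in\BB$, and choose $l\ge0$ with $t_{l+1}<1-|z|^2\le t_l$. Then $\sum_{k>l}\omega_{t_k}(z/R_k)\le2$ and $\beta(z/R_l,\zeta/R_l)\le C$. Consequently
\begin{equation}\label{E:compare}
\|g(z)\|\asymp\|g^l(z)\|\asymp\|g^l(\zeta)\|,\qquad E(z)^\sigma\asymp E_l(\zeta).
\end{equation}
With \eqref{E:moment}, this gives
\begin{equation}\label{E:mean}
\EE\|g(z)\|^p\le CE(z)^{\sigma p}\qquad(z\in\BB).
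\end{equation}
In particular, $\|g\|\in L^p(\nu)$ almost surely.

\emph{Step 5: cyclicity.}
For each $m\ge1$ there is $k(m)>m$ such that, for any schedule in which steps $m+1,\dots,k(m)$ are idle,
\begin{equation}\label{E:pause}
\EE\int|g_j/g_j^m-1|^p\,d\nu\le2^{-m}\qquad(1\le j\le N).
\end{equation}
Indeed, by \eqref{E:mean} and the bound $B_m$, the contribution of $\{|z|>x\}$ is small for $x$ near $1$. By \eqref{E:conv}, the contribution of $\{|z|\le x\}$ is then small for large $k(m)$.

Put $m_0:=0$, $m_1:=1$ and $m_{n+1}:=k(m_n)^*$ for $n\ge1$. We run two copies of the process, labelled even and odd, which take turns. (Erd\H{o}s \cite{Er62} alternates in the same way to write a real number as a sum of two Liouville numbers.) For each $n\ge1$, the copy with the parity of $n$ absorbs $P_l$ for $m_{n-1}<l\le m_n$, and is idle for $m_n<l\le k(m_n)$. All its other steps are active.

By \eqref{E:gain} and the remark following it, this copy has $H_l\ge-2$ for $m_{n-1}\le l\le m_n$. So the absorptions are allowed. Let $g:\BB\to\CC^{2N}$ be the concatenation of the two limits. Every $P_l$ is absorbed exactly once, so $\sum g_j=f$. For every $l$, at least one copy has $H_l\ge-2$, so \eqref{E:Psi} and \eqref{E:compare} give $\inf\|g\|/E^\sigma>0$. Also $Dg\le\sqrt N\kappa\|g\|\le\kappa'\|g\|$.

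Finally, by \eqref{E:pause}, each coordinate almost surely satisfies $g_j/g_j^{m_n}\to1$ in $L^p(\nu)$ as $n\to\infty$ through the relevant parity. Since $1/g_j^{m_n}\in H^\infty$, almost every outcome has $\nu$-cyclic coordinates.
\end{proof}

To pass from $E^\sigma$ to $E$, we divide repeatedly. This serves as a substitute for Horowitz's factorization theorem \cite{Ho77} on the disk.

\begin{proof}[Proof of Theorem~\ref{T:sum}]
Let $E$ be a majorant, and put $\sigma_0:=\sigma(1)$. Choose $\kappa'$ small enough for Lemma~\ref{L:division}(a). Then choose an integer $m$ with $\sigma:=(1-\sigma_0)/m\le\sigma(\kappa')$, and put $\sigma_k:=\sigma_0+k\sigma$. We prove the following for $k=0,\dots,m$:
\begin{quote}
if $E^{\sigma_k}\in L^p(\nu)$, then every holomorphic $f$ with $f/E^{\sigma_k}$ bounded is a sum of $(2N)^{k+1}$ functions that are $\nu$-cyclic.
\end{quote}
The case $k=m$, $\nu=V_\alpha$ gives the theorem, by Lemma~\ref{L:majorant}. The case $k=0$ is contained in Proposition~\ref{P:slow}.

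Let $k\ge1$. Apply Proposition~\ref{P:slow} to the zero function, the exponent $\sigma$ and the measure $\nu':=E^{p\sigma_{k-1}}\nu$, obtaining a map $g$. Then $|f|\le C\|g\|E^{\sigma_{k-1}}$. Lemma~\ref{L:division}(a) gives $f=\sum g_jf_j$, with each $f_j/E^{\sigma_{k-1}}$ bounded.

Put $\nu_j:=|g_j|^p\nu$. Since $g_j\in L^p(\nu')$, we have $E^{\sigma_{k-1}}\in L^p(\nu_j)$. By induction, $f_j$ is a sum of $(2N)^k$ functions $u$ that are $\nu_j$-cyclic. For each such $u$, we have $g_ju\in L^p(\nu)$, and the $L^p(\nu)$-closure of $H^\infty g_ju$ contains $g_j$, hence $H^\infty g_j$. It therefore contains $1$, because $g_j$ is $\nu'$-cyclic and $\nu\le\nu'$. Thus each $g_ju$ is $\nu$-cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (iii) implies (i) and (ii). If (ii) holds, then $\Lambda$ is modular and $\Lambda(1)=1$. The same is true if (i) holds, by Theorems~\ref{T:sum} and~\ref{T:criterion} and Proposition~\ref{P:modular}. In either case, Proposition~\ref{P:modular} gives (iii).
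\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:powers}]
If $t\le1$, then $1-(1-x)^t$ has non-negative Taylor coefficients, so $k^t$ is a normalized complete Pick kernel. The result is then given by \cite[Theorems~1.2 and~3.1]{CHMR}.

Let $t>d$. The space $A^2_{t-d-1}$ has kernel $(1-\langle z,w\rangle)^{-t}$. So $J:F\mapsto F\circ b$ is a co-isometry from it onto $\cH$ (see \cite[Chapter~5]{PR16}), and $J(H^\infty)\subset\cM$. It follows that $\cM$ is dense and that $J$ takes cyclic functions to cyclic functions. By Theorem~\ref{T:sum}, the cyclic functions span $\cH$. If $\Gamma$ is modular on $\cH$, then $\Gamma\circ J$ is modular, hence continuous by Proposition~\ref{P:modular}. Thus $\Gamma=(\Gamma\circ J)\circ J^*$ is continuous. Now apply Theorem~\ref{T:criterion}.
\end{proof}

\section{Two examples on the limits of the theorems}\label{S:examples}

In the counterexample of \cite[Proposition~5.1]{CHMR} there are no cyclic functions at all. In the following space they are plentiful, and the kernel has the Szeg\H{o} kernel as a factor. The space satisfies the hypotheses of \cite[Problem~8.1]{MR18}, with the zero-free functions as test set, so that problem has a negative answer in general.

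\begin{proposition}
Let $\cH$ be the RKHS on the unit disk $\DD$ with kernel $K(z,w)=\sum_{n\ge0}e^{2\sqrt n}(z\overline w)^n$. Then:
\begin{enumerate}[\normalfont(i)]
\item $(1-z\overline w)K$ is positive semi-definite, and $\cM=H^\infty$ is dense in $\cH$;
\item the zero-free functions do not span $\cH$;
\item there is a discontinuous, non-modular functional $\Lambda$ with $\Lambda(1)=1$ that vanishes at no zero-free function.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The coefficients of $K$ increase. So multiplication by $z$ is a contraction, and von Neumann's inequality applies.

(ii) Let $f(z):=\sum_{j\ge1}j^{-1}e^{j^3}z^{j^6}$, which lies in $\cH$. On the circle $|z|=e^{-1/(2k^3)}$, its $j$th term has modulus
\[
\frac1j\exp\Bigl(\frac{k^3}2-\frac{(j^3-k^3)^2}{2k^3}\Bigr),
\qquad\text{and}\qquad \frac{(j^3-k^3)^2}{2k^3}\ge\frac{k(j-k)^2}2 .
\]
So, for large $k$, the $k$th term dominates and $|f|\ge e^{k^3/2}/(2k)$ on this circle. On the other hand, each $g\in\cH$ satisfies $|g(z)|\le\|g\|K(z,z)^{1/2}$. This gives $\log|g(z)|\le(1+o(1))/(4y)$ for $|z|=e^{-y}$, as $y\to0$.

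Suppose that $f=g_1+\dots+g_n$, with each $g_i\in\cH$ zero-free. The functions $T^{-1}\log|g_i(e^{-w/T})|$ are harmonic on $\{\re w>0\}$ and locally bounded above. Along some sequence $T\to\infty$, each converges locally uniformly to a limit $u_i\le1/(4\re w)$ that is harmonic or identically $-\infty$.

Given $w$, choose $k=k(T)$ so that $T/(2k^3)\to\re w$. The lower bound for $|f|$ then gives $\max_iu_i(w)=1/(4\re w)$. Hence one of the finitely many closed sets $\{u_i=1/(4\re w)\}$ has an interior point. This is impossible, since $1/\re w$ is not harmonic on any open set.

(iii) Add to evaluation at $0$ a non-zero functional that annihilates the zero-free functions. The resulting $\Lambda$ equals evaluation at $0$ on $H^\infty$ but not on $\cH$, so it is discontinuous. If it were modular, it would annihilate $z\cH=\{f:f(0)=0\}$, and so would equal evaluation at $0$.
\end{proof}

For complete Pick kernels, condition (ii) of Theorem~\ref{T:powers} implies that $\Lambda(fg)=\Lambda(f)\Lambda(g)$ whenever $f,g,fg\in\cH$ \cite{CHMR}. This is no longer so for their squares.

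\begin{proposition}
There exist a normalized complete Pick kernel $k$ with $d=1$, a functional $\Lambda$ on the RKHS of $k^2$ satisfying the conditions of Theorem~\ref{T:powers}, and functions $f,g$ in that space with $fg=0$ but $\Lambda(f)\Lambda(g)\ne0$.
\end{proposition}

\begin{proof}
By \cite{Ho74}, there is a non-zero $\Phi\in A^1_0(\DD)$ whose zero set $X$ is a set of uniqueness for $A^2_0(\DD)$. Multiplying by $z$, we may assume that $0\in X$. By \cite{Ho77}, $\Phi=FG$ with $F,G\in A^2_0$.

Let $k$ be the Szeg\H{o} kernel on $X$. Restriction to $X$ identifies $A^2_0$ with the RKHS of $k^2$. Multipliers of the latter commute with multiplication by $z$, so they come from $H^\infty$. Hence evaluation at a point $a\in\DD\setminus X$ satisfies condition (ii) of Theorem~\ref{T:powers}. But $FG=0$ on $X$, while $F(a)G(a)\ne0$.
\end{proof}

\end{document}
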